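\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Lefschetz theorem for stacks]{The Lefschetz Hyperplane Theorem for Stacks\\ from One Retraction Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Halpern-Leistner's theorem that a compact smooth complex Deligne-Mumford stack is built from any hyperplane section by finitely many deformation retracts and attachments of high-dimensional disc quotients. Every retraction comes from a single lemma, proved in Euclidean charts. The main observation is that the passage through a critical level is itself a retraction onto the zero set of a function satisfying a {\L}ojasiewicz inequality. The proof needs no Riemannian metrics, flows or function space topologies on stacks, and no resolution of singularities.
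\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be the zero locus of a section $s$ of a positive line bundle on a compact complex $n$-fold $X$. By the Lefschetz hyperplane theorem, the homotopy type of $X$ is built from $Z$ using only cells of dimension at least $n$. Bott \cite{Bott} proved this for nondegenerate $s$ by studying the critical points of the norm of $s$. Halpern-Leistner \cite[Theorem 2.5]{HL} extended it to arbitrary sections on Deligne-Mumford stacks, where the cells become quotients of discs by finite groups. This note gives a simpler proof of his theorem.

The argument in \cite{HL} is the only proof of the full statement that we know of. It rests on Hepworth's theory \cite{Hep} of metrics, flows and generic functions on stacks, and it constructs three different deformations. Near the hyperplane section it extends a gradient flow to infinite time and lifts the limit to the arrows of a groupoid. Between critical levels it uses a second flow. At a critical level it follows Milnor \cite{Milnor}, modifying the function, flowing, and then retracting a handle onto its core. Ortiz and Valencia \cite{OV} have since developed Morse theory for Lie groupoids, again using global metrics and gradient flows. One could also pass to an action of a compact group, at the price of Pardon's global quotient theorem \cite{Pardon}.

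We keep Bott's function and his index estimate, and also Halpern-Leistner's idea of treating a singular section by the {\L}ojasiewicz inequality. The simplification is in the Morse theory.

In Section \ref{sec_lefschetz} we make the norm of $s$ a Morse function off its zero locus and state the theorem. We perturb the hermitian metric, within one finite-dimensional family. The perturbed function is then still a norm of $s$, so it needs no repair near the zero locus. Genericity follows from a count with invariant polynomials, of the kind made by Bao and Lawson for a representation of a finite group \cite[Proposition 3.1]{BL}. This takes the place of the density theorems of \cite{Was, Hep}.

Section \ref{sec_morse} contains the main point. We prove one lemma: a sublevel set of a function satisfying the {\L}ojasiewicz inequality retracts onto the zero set. Its proof combines {\L}ojasiewicz's bound on the length of trajectories \cite{Loj} with a device familiar from nonsmooth critical point theory \cite{CDM}, that of composing deformations supported in small sets. We then write down a function whose zero set is a lower sublevel set together with the descending discs. It satisfies the inequality with exponent $2/3$, so the same lemma supplies all three deformations. (For a different use of the inequality at critical levels, applied to the original function, see \cite{Wilkin}.) We also check directly that the discs are attached by 2-categorical pushouts.

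Appendix \ref{app} proves the inequality for holomorphic functions from the Nullstellensatz, where \cite{HL} uses resolution of singularities. Thus the proof of the theorem takes for granted only the basic formalism of stacks, the existence of orbifold charts, and the local theory of complex analytic sets.

\section{The hyperplane theorem for Deligne-Mumford stacks} \label{sec_lefschetz}

Throughout this section $\X$ is a stack presented by a proper \'etale groupoid of complex $n$-manifolds. Its coarse space $\bar\X$ is Hausdorff, and we assume that it is compact. We identify open and closed subsets of $\bar\X$ with the corresponding topological substacks.

A \emph{chart} is an open substack smoothly identified with $[U/G]$, where $G$ is a finite group acting orthogonally on a Euclidean space and $U$ is an invariant open subset. The action need not be faithful. Each point $p$ is the origin of a chart with $G=\Aut_p$ and $U$ a ball in $T_p\X$ \cite[\S 3]{Hep}. By Cartan's averaging of coordinates over $G$, this chart can be taken holomorphic, with $G$ acting unitarily. All gradients and Hessians below are the Euclidean ones in a chart.

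Let $s$ be a holomorphic section of a holomorphic line bundle $\LL$, with zero locus $\Z$. A hermitian metric $\h$ on $\LL$ has \emph{type $k$} at a point if, for a local holomorphic frame $\sigma$, the curvature matrix
$$\Theta_{\alpha\beta}=-\frac{\partial^2\log\h(\sigma,\sigma)}{\partial z_\alpha\,\partial\bar z_\beta}$$
is positive definite there on some complex subspace of dimension $k$. We assume that $\h$ has type $k$ at each point of $\X-\Z$, and we study $f=\h(s,s)^{1/2}$.

Suppose $g:\X\to[0,\infty)$ is continuous, and smooth where it is positive. We say that $g$ \emph{satisfies \eqref{L} at $p$} if there are a chart $[U/G]$ containing $p$ and constants $C>0$ and $\theta\in[0,1)$ with
\begin{equation}\tag{L}\label{L}
g^\theta\leq C\,|\nabla g|\qquad\text{on } U\cap\{g>0\}.
\end{equation}
This holds, with $\theta=0$, at any point where $g>0$ and $dg\neq0$.

\begin{claim}\label{claim_L}
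For any hermitian metric, $f$ satisfies \eqref{L} at every point of $\Z$.
\end{claim}

\begin{proof}
In a holomorphic chart centered at the point, trivialize $\LL$ and write $f=|s|e^\psi$ with $\psi$ smooth. By Theorem \ref{thm_gradient} there are $N\geq1$ and $c,c'>0$ such that, near the origin and off $\Z$,
$$|\nabla\log f|\geq\frac{|ds|}{|s|}-|\nabla\psi|\geq c\,|s|^{-1/N}-|\nabla\psi|\geq c'f^{-1/N}.$$
Multiplying by $f$ gives \eqref{L} with $\theta=1-1/N$.
\end{proof}

Replacing $\h$ by $e^{2\eta}\h$ replaces $f$ by $e^\eta f$. Finitely many parameters suffice to make this function Morse.

\begin{claim}\label{claim_generic}
There is a finite-dimensional space $E$ of smooth real functions on $\X$ such that, for almost every $\eta\in E$, all critical points of $e^\eta f$ on $\X-\Z$ are nondegenerate.
\end{claim}

\begin{proof}
Choose finitely many charts $[U_i/G_i]$ with $U_i$ a ball, and smaller concentric open balls $V_i$ whose images still cover $\bar\X$. Let $\chi_i$ be a smooth radial function, compactly supported in $U_i$ and equal to $1$ on $V_i$. Let $E$ be spanned by the functions $\chi_iq$, extended by zero, where $q$ is a real $G_i$-invariant polynomial of degree at most $2|G_i|$. We may work with $\log(e^\eta f)=\varphi+\eta$, where $\varphi=\log f$.

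Fix one of the pairs $(V,G)=(V_i,G_i)$ and a subgroup $H\subset G$, with fixed subspace $F$. The points of $V-\Z$ with stabilizer exactly $H$ form an open subset $M$ of $F$. There are finitely many such sets, so it is enough to treat the critical points lying in $M$.

For $w\in F$, consider the invariant polynomial
$$q_w(z)=\prod_{\gamma H\in G/H}|z-\gamma w|^2.$$
Let $x\in M$ and $\lambda=\prod_{\gamma H\neq H}|x-\gamma x|^2>0$. For $v\in F$ put $\dot q=\frac{d}{dt}\big|_{t=0}\,q_{x+tv}$. Both $q_x$ and $\dot q$ agree on $V$ with elements of $E$, and
$$\nabla\dot q(x)=-2\lambda v,\qquad \nabla q_x(x)=0,\qquad \Hess q_x(x)=2\lambda I.$$
The gradient at $x$ of an invariant function lies in $F$, and by the first formula $\eta\mapsto\nabla\eta(x)$ maps $E$ onto $F$. Hence
$$\Sigma=\{(x,\eta)\in M\times E:\ \nabla(\varphi+\eta)(x)=0\}$$
is a smooth bundle of affine spaces over $M$, with $\dim\Sigma=\dim E$. On each fiber the determinant of the full Hessian $\Hess(\varphi+\eta)(x)$ is a polynomial in $\eta$. It is not identically zero, as we see by adding a large multiple of $q_x$. By Fubini's theorem this determinant vanishes only on a null subset of $\Sigma$. The projection $\Sigma\to E$ is a smooth map between manifolds of equal dimension, so the image of that subset is null as well.
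\end{proof}

By Claim \ref{claim_L}, $|\nabla\log f|$ tends to infinity at each point of $\Z$. So for $\eta$ in the unit ball of $E$, the critical points of $e^\eta f$ off $\Z$ lie in one compact subset of $\bar\X-\bar\Z$. Type $k$ is an open condition, so $e^{2\eta}\h$ has type $k$ on this compact set when $\eta$ is small. Choose a small $\eta$ as in Claim \ref{claim_generic}, and write $\h$ and $f$ from now on for the new metric and the new norm.

At a critical point $p\notin\Z$, let $T_p\X_+$ and $T_p\X_-$ be the sums of the positive and of the negative eigenspaces of the Hessian of $f$. They are representations of $\Aut_p$.

\begin{claim}[Bott]\label{claim_index}
We have $\dim_\RR T_p\X_-\geq k$.
\end{claim}

\begin{proof}
Let $Q$ be the Hessian form of $\log f$ at $p$, which is a positive multiple of that of $f$. Since $\log|s|$ is pluriharmonic off $\Z$,
$$Q(v)+Q(iv)=-2\sum\Theta_{\alpha\beta}v_\alpha\bar v_\beta.$$
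This is negative definite on a complex subspace $W$ of dimension $k$. If $Q\geq0$ on a real subspace $P\subset W$, then $P\cap iP=0$, and so $\dim_\RR P\leq k$. Thus at least $k$ of the $2k$ eigenvalues of $Q|_W$ are negative.
\end{proof}

Claims \ref{claim_L} and \ref{claim_generic} show that Theorem \ref{thm_morse} below applies to $f$, and Claim \ref{claim_index} bounds the dimensions of the discs. We obtain \cite[Theorem 2.5]{HL}, under the weaker hypothesis of \cite[Remark 2.6]{HL}.

\begin{thm}\label{thm_main}
Let $\X$ be a compact smooth complex Deligne-Mumford stack, and let $\Z$ be the zero locus of any holomorphic section of a hermitian line bundle that has type $k$ on $\X-\Z$. There is a finite chain of closed topological substacks
$$\Z=\X_0\subset\X_1\subset\cdots\subset\X_l=\X$$
such that each $\X_{j+1}$ either deformation retracts onto $\X_j$, or is a 2-categorical pushout $\X_j\cup_{[S^{r-1}/G]}[D^r/G]$ with $r\geq k$. In the second case $G=\Aut_p$ for some $p\in\bar\X-\bar\Z$, and $D^r$ is the unit disc of the representation $T_p\X_-$.
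\end{thm}

The familiar form of the theorem follows as in \cite[Corollaries 2.7 and 2.8]{HL}; we recall the deduction. Homotopy and homology groups of stacks are those of their classifying spaces \cite{Noohi08}.

\begin{cor}
For $i<k$, the relative homotopy $\pi_i(\X,\Z)$ and the groups $H_i(\X,\Z;\ZZ)$ and $H^i(\X,\Z;\ZZ)$ are trivial.
\end{cor}

\begin{proof}
By the Hurewicz and universal coefficient theorems, it suffices to show that each pair $(\X_{j+1},\X_j)$ is $(k-1)$-connected. This is clear for a deformation retract. For an attachment, let $B$ be the interior of $D^r$. Then $\X_{j+1}$ is covered by the open substacks $[B/G]$ and $\X_{j+1}-[0/G]$, and the second retracts radially onto $\X_j$. The pair $([B/G],[(B-0)/G])$ is $(r-1)$-connected, because its covering $(B,B-0)$ is. Homotopy pushouts preserve $(r-1)$-connected maps, and the result follows.
\end{proof}

\section{Morse theory on Deligne-Mumford stacks} \label{sec_morse}

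The complex structure plays no further role. Let $\X$ be a compact differentiable Deligne-Mumford stack, and let $f:\X\to[0,\infty)$ be a continuous function such that
\begin{itemize}
\item on $\{f>0\}$ it is smooth, with nondegenerate critical points;
\item it satisfies \eqref{L} at every point of $\Z=\{f=0\}$.
\end{itemize}
By critical points we mean those in $\{f>0\}$. They are isolated, and by \eqref{L} they do not accumulate on $\Z$, so there are finitely many. We write $t_+=\max(t,0)$.

As in \cite[Remark 3.4]{HL}, a \emph{deformation retraction} of $\B$ onto a closed substack $\A$ is a map $h:\B\times[0,\tau]\to\B$ whose end $h_\tau$ factors through $\A$, together with an isomorphism between $h$ and the projection over $(\B\times\{0\})\cup(\A\times[0,\tau])$. All of ours come from the following lemma.

\begin{lem}\label{lem_retract}
Let $g:\X\to[0,\infty)$ be continuous, and smooth where positive, and let $b>0$. If $g$ satisfies \eqref{L} at every point of $\B=\{g\leq b\}$, then $\B$ deformation retracts onto $\A=\{g=0\}$.
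\end{lem}

\begin{proof}
Cover $\B$ by charts $[U_i/G_i]$, $1\leq i\leq m$, on which \eqref{L} holds. As $g$ is bounded, the largest of the exponents $\theta$ works in all of them. Then $u=g^{1-\theta}$ satisfies $|\nabla u|\geq1/C$ on each $U_i\cap\{u>0\}$, for some $C$. Choose continuous functions $\chi_i:\bar\X\to[0,1]$ with $\sum\chi_i>0$ on $\B$, each supported in the image of a compact invariant set $K_i\subset U_i$. Choose $\tau>0$ so that each $U_i$ contains the closed $C\tau$-neighborhood of $K_i$.

We first deform within one chart. The flow $\phi$ of $-\nabla u/|\nabla u|^2$ on $U_i\cap\{u>0\}$ lowers $u$ at unit rate and has speed at most $C$. So $\phi_t(z)$ is defined whenever $z\in K_i$, $0\leq t\leq\tau$ and $t<u(z)$. Let $\phi_0$ be the identity on all of $U_i$, and set
$$h_{i,t}(z)=\lim_{\delta\downarrow0}\ \phi_{\min(t\chi_i(z),\,(u(z)-\delta)_+)}(z),\qquad z\in U_i,\quad 0\leq t\leq\tau.$$
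Each term is continuous in $(z,t)$, and the terms for $\delta$ and $\delta'$ differ by at most $C|\delta-\delta'|$. So the limit is a continuous $G_i$-equivariant homotopy in $U_i$. It fixes $z$ if $t=0$, if $u(z)=0$, or if $z\notin K_i$, and it satisfies
\begin{equation}\label{eq_drop}
u\circ h_{i,t}=(u-t\chi_i)_+ .
\end{equation}

Maps of stacks glue along open covers. We may therefore glue this homotopy of $[U_i/G_i]$ to the constant homotopy of $\X-[K_i/G_i]$. The resulting homotopy of $\X$ still satisfies \eqref{eq_drop}, so it preserves $\B$. By construction it comes with an isomorphism to the projection over $(\X\times\{0\})\cup(\A\times[0,\tau])$, and any composite of such homotopies inherits one.

Now let $h_t=h_{m,t}\circ\cdots\circ h_{1,t}$. By \eqref{eq_drop},
$$u\circ h_t=(u-t\sigma_t)_+,\qquad\text{where}\quad\sigma_t=\sum_i\chi_i\circ h_{i-1,t}\circ\cdots\circ h_{1,t}.$$
The function $\sigma$ is continuous on $\bar\B\times[0,\tau]$, and $\sigma_0=\sum\chi_i$ is positive on the compact space $\bar\B$. After shrinking $\tau$, we thus have $\sigma_\tau\geq\mu$ on $\B$ for a constant $\mu>0$. If $N\tau\mu\geq\max u$, the $N$-fold composite $h_t\circ\cdots\circ h_t$ carries $\B$ into $\A$ at $t=\tau$. It is the required deformation retraction.
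\end{proof}

Next we recall the equivariant Morse lemma \cite{Was}, with the proof of Palais \cite{Palais}. In a chart centered at a critical point $p$, write
$$f(z)=f(0)+\langle A(z)z,z\rangle,\qquad A(z)=\int_0^1(1-t)\Hess f(tz)\,dt.$$
The operator $A(0)^{-1}A(z)$ is self-adjoint for the form $Q(v)=\langle A(0)v,v\rangle$. So is its square root $R(z)$, defined for small $z$ by the binomial series, and therefore $f(z)=f(0)+Q(R(z)z)$. The map $z\mapsto R(z)z$ is equivariant and has derivative $I$ at $0$. Use it as a coordinate, and give $T_p\X_\pm$ the invariant norms $\sqrt{\pm Q}$. This yields a \emph{Morse chart} with group $\Aut_p$, in which
$$f=f(p)+|x|^2-|y|^2,\qquad(x,y)\in T_p\X_+\oplus T_p\X_- .$$

\begin{prop}\label{prop_critical}
Let $c$ be a critical value of $f$, and let $b>c$ be such that $(c,b]$ contains no critical value. Choose disjoint Morse charts at the critical points $p$ of level $c$. For all small $\epsilon>0$, the stack $\{f\leq b\}$ deformation retracts onto
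$$\A=\{f\leq c-\epsilon\}\cup\bigcup_p\,[D_p/\Aut_p],\qquad D_p=\{x=0,\ |y|^2\leq\epsilon\}.$$
\end{prop}

\begin{proof}
Put $a=c-\epsilon$. Take $\epsilon$ so small that $a>0$, that $c+\epsilon\leq b$, that $[a,c)$ contains no critical value, and that each Morse chart contains
$$K=\{|x|^2\leq\epsilon,\ |y|^2\leq2\epsilon\}.$$
Choose a smooth nondecreasing function $\beta:[0,\infty)\to[0,1]$ with $\beta(\rho)=\rho$ on some interval $[0,\rho_0]$, $\rho_0>0$, and with $\beta(\rho)=1$ for $\rho^2\geq\epsilon$. Define
$$g=\begin{cases}(f-a)_+\,\beta(|x|)&\text{in the Morse charts,}\\ (f-a)_+&\text{elsewhere.}\end{cases}$$
In a Morse chart the two expressions differ only where $f>a$ and $|x|^2<\epsilon$, hence only within the compact set $K$. So $g$ is continuous, and smooth where positive. Its zero set is $\A$. On $K$ we have both $f\leq b$ and $g\leq b-a$, so $\{g\leq b-a\}=\{f\leq b\}$. By Lemma \ref{lem_retract}, it remains to check \eqref{L} on this set.

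Near a point of $\{f\leq b\}$ outside the Morse charts, $g=(f-a)_+$, and either $f<a$ or $df\neq0$. So \eqref{L} holds there with $\theta=0$. In a Morse chart put $\rho=|x|$ and $w=f-a$. Where $g>0$, both are positive, and differentiating radially in $x$ gives
$$|\nabla g|\geq\partial_\rho g=2\rho\,\beta(\rho)+w\,\beta'(\rho).$$
For $\rho\geq\rho_0$ this is at least $2\rho_0^2$. For $\rho\leq\rho_0$ it equals $2\rho^2+w\geq(w\rho)^{2/3}=g^{2/3}$. Since $g$ is bounded, \eqref{L} holds on the whole chart with $\theta=2/3$.
\end{proof}

Each disc $D_p$ meets $\{f\leq c-\epsilon\}$ exactly in its boundary sphere. It remains to see that such a union is a pushout. Following Noohi \cite{Noohi05}, we take pushouts among stacks presented by topological groupoids $Y_1\rightrightarrows Y_0$ whose source map is a local Serre fibration. This means that each point of $Y_1$ has an open neighborhood mapping by a Serre fibration to an open subset of $Y_0$. Lie groupoids qualify, and so do the \'etale groupoids used for this purpose in \cite{HL}. The next lemma is an instance of the gluing theory of \cite[\S16]{Noohi05}, which we prove directly.

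\begin{lem}\label{lem_pushout}
Let $\A$ and $[D/G]$ be closed substacks of $\X$ with intersection $[S/G]$, where $D$ is a disc in a representation of $G$ and $S=\partial D$. Then their union is the 2-categorical pushout $\A\cup_{[S/G]}[D/G]$.
\end{lem}

\begin{proof}
Let $\Y$ be presented by $Y_1\rightrightarrows Y_0$ as above. For a space $T$ \'etale over the union, let $T_A$, $T_D$ and $T_S$ be the preimages of $\A$, $[D/G]$ and $[S/G]$. By descent, it suffices to show that
$$\Y(T)\longrightarrow\Y(T_A)\times_{\Y(T_S)}\Y(T_D)$$
is fully faithful, and essentially surjective locally on $T$. Isomorphisms between two objects of $\Y(T)$ are the continuous sections of a space over $T$. These paste along the closed cover $T=T_A\cup T_D$, which gives full faithfulness.

Local essential surjectivity is trivial away from $T_S$. Near a point of $T_S$, an object on the right is given by maps $\alpha:T_A\to Y_0$ and $\delta:T_D\to Y_0$, and a map $\gamma:T_S\to Y_1$ with source $\delta$ and target $\alpha$. The pair $(T_D,T_S)$ is locally a cube and one of its faces. After shrinking $T$, homotopy lifting therefore extends $\gamma$ to a map $T_D\to Y_1$ with source $\delta$. The target of this extension agrees with $\alpha$ on $T_S$, so the two paste to a map $T\to Y_0$. The extension itself identifies the restriction of this map with the given object.
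\end{proof}

We can now assemble the statement used in Section \ref{sec_lefschetz}.

\begin{thm}\label{thm_morse}
For $f$ as above, there is a finite chain of closed substacks from $\Z$ to $\X$ in which each inclusion is either a deformation retract or a 2-categorical attachment of $[D_p/\Aut_p]$ along $[\partial D_p/\Aut_p]$. There is one attachment for each critical point $p$, and $D_p$ is, after rescaling, the unit disc of $T_p\X_-$.
\end{thm}

\begin{proof}
Start with $\X=\{f\leq b\}$ for large $b$, and go through the critical values in decreasing order. At the value $c$, Proposition \ref{prop_critical} and Lemma \ref{lem_pushout} show that $\{f\leq b\}$ retracts onto $\{f\leq c-\epsilon\}$ with the discs of level $c$ attached. Replace $b$ by $c-\epsilon$ and continue. At the end we have $b>0$ with no critical value in $(0,b]$. Then $f$ satisfies \eqref{L} at every point of $\{f\leq b\}$, which retracts onto $\Z$ by Lemma \ref{lem_retract}.
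\end{proof}

\appendix
\section{The gradient inequality} \label{app}

We need the inequality of {\L}ojasiewicz only for holomorphic functions. The proof below is a variant of the approach through integral dependence and arcs due to Lejeune-Jalabert and Teissier \cite[Compl\'ement 1]{LT}.

We use three standard consequences of the local parametrization theorem for analytic sets; see \cite[Chapter III]{GR} for that theory. Let $A$ be an analytic subset of a complex manifold, $s$ a holomorphic function on the manifold, and $W$ the closure of $A-\{s=0\}$.
\begin{enumerate}
\item $W$ is analytic. Locally it is the union of the irreducible components of $A$ on which $s\not\equiv0$.
\item Each point of $W\cap\{s=0\}$ is the center of a holomorphic disc that otherwise lies in $A-\{s=0\}$. (Project a component of the germ of $W$ finitely onto $(\CC^d,0)$, take a line through $0$ not contained in the image of $\{s=0\}$, and parametrize a branch of its preimage.)
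\item If a holomorphic function vanishes on $W\cap\{s=0\}$, then locally on $W$ some power of it is a holomorphic multiple of $s$. This is R\"uckert's Nullstellensatz.
\end{enumerate}

\begin{thm}[{\L}ojasiewicz]\label{thm_gradient}
Let $s$ be holomorphic on a neighborhood $U$ of $0\in\CC^n$, with $s(0)=0$, and write $|ds|^2=\sum_j|\partial_js|^2$. There are $N\geq1$ and $c>0$ such that $|ds|/|s|\geq c\,|s|^{-1/N}$ at all points near $0$ where $s\neq0$.
\end{thm}

\begin{proof}
Let $A\subset U\times\CP^n$ be defined by $\xi_0\,\partial_js=\xi_j\,s$ for $1\leq j\leq n$. Then $A-\{s=0\}$ is the graph of $[s:\partial_1s:\cdots:\partial_ns]$ over $\{s\neq0\}$. Let $W$ be its closure. The function $\kappa=|\xi_0|/|\xi|\leq1$ is continuous on $W$, and on the graph
$$\kappa^{-2}=1+|ds|^2/|s|^2.$$

We claim that $\xi_0$ vanishes on $W\cap\{s=0\}$. Given a point there, take a disc as in (2), and let $\gamma$ be its projection to $U$. The function $s\circ\gamma$ has an isolated zero at $0$, so its logarithmic derivative $ds(\gamma')/s$ has a pole. Since $\gamma'$ is bounded near $0$, the ratio $|ds|/|s|$ tends to infinity along $\gamma$. Hence $\kappa=0$ at the center, as claimed.

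Near a point of $W$ over $0$, choose $j$ with $\xi_j\neq0$ and apply (3) to $\xi_0/\xi_j$. This gives $\kappa^N\leq C|s|$ on $W$ near that point. The map $W\to U$ is proper and $\kappa\leq1$, so one choice of $N$ and $C$ works over a whole neighborhood of $0$. There
$$1+|ds|^2/|s|^2\geq(C|s|)^{-2/N}$$
wherever $s\neq0$. Close to $0$ the right side is at least $2$, so $|ds|^2/|s|^2\geq\frac12(C|s|)^{-2/N}$.
\end{proof}

\end{document}
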